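# A short proof of the decomposition theorem for 2-cycles of graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Holst, Norine and Thomas proved that the integral 2-cycles of a graph are generated by cycle-pair, Kuratowski and quad 2-cycles. We give a short proof that deletes an edge where theirs contracts one. It uses no crossing numbers and no two-paths theorem, and quads arise from a single configuration. The same induction gives the symmetric and skew-symmetric versions.

## 1. The theorem

Graphs are finite and have oriented edges. Loops and parallel edges are allowed, but 2-connected graphs are loopless and 3-connected graphs are simple. Oriented paths and cycles are identified with their integer 1-chains, and $Z(G)$ is the group of integer circulations of $G$. A *branch* of a subdivision is a path replacing an original edge. A *claw* is a subdivided $K_{1,3}$, and its leaves are its *feet*.

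A *2-cycle* is a function $d:E(G)^2\to\mathbb Z$ such that all rows $d(f,\cdot)$ and columns $d(\cdot,f)$ are circulations, and $d(f,g)=0$ whenever $f$ and $g$ share a vertex. The first condition says that $d\in Z(G)\otimes Z(G)$. The 2-cycles form a group $L(G)$. There are three basic kinds.

* **Cycle pairs.** These are the products $C\otimes C'$ of vertex-disjoint cycles.

* **Kuratowski 2-cycles.** On $K_5$ put $d(ij,kl)=\operatorname{sgn}(ijklm)$. On $K_{3,3}$ put $d(a_ib_l,a_jb_m)=\operatorname{sgn}(ijk)\operatorname{sgn}(lmn)$. The indices run over permutations. On a *Kuratowski subgraph*, that is, a subdivision of $K_5$ or $K_{3,3}$, replace each edge by its branch.

* **Quad 2-cycles.** A *quad* consists of a theta graph $P_1\cup P_2\cup P_3$ between $a$ and $b$, a theta graph $R_1\cup R_2\cup R_3$ between $a'$ and $b'$, and disjoint paths $Q_1,Q_2,Q_3$. The path $Q_i$ joins an inner vertex of $P_i$ to an inner vertex of $R_i$ and may be a single vertex. There are no other intersections. Let $A_i$ be the $a$–$a'$ path and $B_i$ the $b$–$b'$ path in the tree $P_i\cup Q_i\cup R_i$. The quad 2-cycle is
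$$q=A_1\otimes(B_2-B_3)+A_2\otimes(B_3-B_1)+A_3\otimes(B_1-B_2).\tag{1}$$
In the notation of [9] this is $-q_{a,a'}$.

Let $M(G)\subseteq L(G)$ be the subgroup they generate. It is closed under the transposition $d^\top(f,g)=d(g,f)$. Subdividing an edge changes neither $L(G)$ nor $M(G)$, under the natural identification of circulations.

**Theorem** (van der Holst, Norine and Thomas [9, Theorem 1.1]). *For every graph $G$, we have $L(G)=M(G)$.*

### Previous work

The group $L(G)$ is the second homology group of the space of ordered pairs of distinct points of $G$. Barnett and Farber [3] treated planar graphs, and van der Holst [8] treated symmetric 2-cycles. Barnett [2] showed that cycle pairs and Kuratowski 2-cycles do not suffice for $K_{3,4}$. The first homology of the same space was studied by Farber and Hanbury [6] and determined by Ko and Park [10].

To my knowledge, the only proof of the full theorem is that of [9, Sections 3–12], which has more than twenty lemmas. It makes a 2-cycle contractible along an edge $uv$. This requires case analyses of linkages among the neighbours of $u$ and $v$, the Robertson–Seymour "cross, tripod or disc" theorem [12], and a crossing-number argument. Each kind of generator must then be lifted through the contraction.

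### What is new

The contribution is a simpler proof, whose new step is Proposition 7. For a suitable edge $e=uv$, we show that every cycle of $G-u-v$ is the $e$-row of an element of $M(G)$ with zero $e$-column. This lets us delete $e$. An extremal cycle for which the claim fails exposes a 3-separation, and a quad across that separation gives a contradiction.

Lemmas 1–6 are known or standard. They are credited and proved below, and no result of [9] is assumed. Besides elementary facts about plane graphs and surfaces, we use only the following.

* **Kuratowski's theorem.** Every nonplanar graph has a Kuratowski subgraph.
* **Menger's theorem for fans** [11]. Let $w\notin Y$. Suppose no set of at most two vertices other than $w$ meets all paths from $w$ to the vertex set $Y$. Then there is a *3-fan*: three $w$–$Y$ paths, disjoint except at $w$, each meeting $Y$ only in its end. Its ends can be chosen to include those of any given 2-fan.
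* **The deleted product** [7]. For a simple graph $G$, the space of ordered pairs of distinct points deformation retracts onto the complex $D(G)$ with cells $\sigma\times\tau$, where $\sigma$ and $\tau$ are disjoint vertices or closed edges.

The cellular 2-cycles of $D(G)$ are exactly the elements of $L(G)$.

## 2. Small separations and planar graphs

A *separation* $(G_1,G_2)$ writes $G$ as the union of two edge-disjoint subgraphs. Its *order* is the number of common vertices. The first lemma is the reduction used in [8, 9], and its final elimination argument is taken from there.

**Lemma 1.** *Let $(G_1,G_2)$ be a separation with $V(G_1\cap G_2)\subseteq\{x,y\}$. If its order is 2, suppose that each $G_i$ contains an $x$–$y$ path $P_i$. Otherwise let $P_1,P_2$ be empty. Then $L(G)$ is generated by $L(G_1\cup P_2)$, $L(P_1\cup G_2)$ and cycle pairs.*

*Proof.* Write $E_i=E(G_i)$. A circulation $z$ restricts on $G_2$ to an $x$–$y$ flow of some value $\varphi(z)$, which is zero if the order is at most 1. Replacing this flow by $\varphi(z)P_2$ defines a homomorphism $r:Z(G)\to Z(G_1\cup P_2)$.

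For $d\in L(G)$ put $d_1=(r\otimes r)d$. It agrees with $d$ on $E_1^2$. The functional $\varphi$ can be computed from the edges at $x$ alone, and also from those at $y$ alone. So $d_1(f,g)=d_1(g,f)=0$ if $f\in P_2$ and $g$ lies in $P_2$ or meets $\{x,y\}$. Thus $d_1\in L(G_1\cup P_2)$, and $d_1$ vanishes on $E_2^2$. Defining $d_2$ symmetrically, we obtain
$$d=d_1+d_2+d_{12}+d_{21},$$
where $d_{ij}$ is a 2-cycle supported on $E_i\times E_j$.

Order $E_1$ with the edges at $x$ first, and $E_2$ with the edges at $y$ first. Let $(f,g)$ be the lexicographically first nonzero position of $d_{12}$. Take cycles $C\ni f$ and $C'\ni g$ in the supports of $d_{12}(\cdot,g)$ and $d_{12}(f,\cdot)$. If $x\in C$, then $f$ meets $x$, so $x\notin C'$. Likewise $y\in C'$ implies $y\notin C$. So $C\otimes C'$ is a cycle pair. Subtracting a multiple of it clears $(f,g)$ and otherwise changes only later positions. Repeat, and treat $d_{21}$ in the same way. ∎

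**Lemma 2** (cf. [3]). *If $G$ is 2-connected and planar, then cycle pairs generate $L(G)$.*

*Proof.* Embed $G$, and orient the boundary cycle $C_\alpha$ of each face $\alpha$ with $\alpha$ on its left. These cycles generate $Z(G)$ and sum to zero. Write $d\in L(G)$ as $\sum c(\alpha,\beta)\,C_\alpha\otimes C_\beta$. Adding to $c$ a function of one argument does not change $d$, so assume $c(\alpha,\alpha)=0$ for all $\alpha$.

If the edge $f$ lies between $\alpha,\alpha'$ and the edge $g$ between $\beta,\beta'$, then
$$\pm d(f,g)=c(\alpha,\beta)-c(\alpha,\beta')-c(\alpha',\beta)+c(\alpha',\beta').\tag{2}$$
Telescoping around a vertex shows that the right side vanishes for any four faces at that vertex. In particular, $c(\alpha,\beta)+c(\beta,\gamma)=c(\alpha,\gamma)$ for faces at a common vertex.

Hence $f\mapsto c(\operatorname{right}(f),\operatorname{left}(f))$ is a circulation, say $\sum p(\alpha)C_\alpha$. Then $c(\alpha,\beta)=p(\beta)-p(\alpha)$ for faces sharing an edge, and therefore for faces sharing a vertex. After subtracting $p(\beta)-p(\alpha)$ from $c$, only pairs of disjoint cycles have nonzero coefficients. ∎

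## 3. Three graph lemmas

Call a graph *solid* if it is a subdivision of a 3-connected nonplanar graph. Call a separation *bad* if it has order at most 1 and an edge on each side, or order 2 and a cycle on each side.

In a 2-connected graph, an acyclic side of a separation of order at most 2 is edgeless or is a path between the two common vertices. Suppressing vertices of degree two therefore shows that *a nonplanar graph without isolated vertices is solid if and only if it has no bad separation.*

For a subgraph $F$, an *$F$-path* is a path with distinct ends in $F$ and with no edge or inner vertex in $F$.

**Lemma 3** (after Barnette and Grünbaum [4]; cf. [5, Section 3.2]). *Every 3-connected nonplanar graph $G$ other than $K_5$ and $K_{3,3}$ has an edge $e$ such that $G-e$ is solid.*

*Proof.* By Kuratowski's theorem, $G$ has a solid proper subgraph. Choose one, $F$, with the most edges.

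There is an $F$-path $P$ whose ends lie on no common branch. Indeed, if some branch has inner vertices, 3-connectivity gives a path from these to the rest of $F$ avoiding the ends of the branch. Otherwise any $F$-path will do: if its ends were adjacent in $F$, substituting it for that edge would give a larger solid proper subgraph.

The graph $F\cup P$ is 2-connected and nonplanar. Suppose it has a bad separation. On one side the edges of $F$ contain no cycle, so they lie in a single branch. A cycle on that side then consists of $P$ and part of this branch, contrary to the choice of $P$. So $F\cup P$ is solid and equals $G$. As $G$ has minimum degree at least three, $P$ is a single edge. ∎

**Lemma 4** (cf. [1, 12]). *Let $w$ be a vertex of degree three in a nonplanar graph $H$. Suppose that deleting at most two vertices other than $w$ always leaves $H$ connected. Then $w$ is a branch vertex of a subdivision of $K_{3,3}$ in $H$.*

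*Proof.* We begin with an observation.

$(*)$ *Let $K$ be a Kuratowski subgraph and $p$ an inner vertex of a branch $I$. If $P$ is a $K$-path from $p$ to a vertex outside $I$, then $p$ is a branch vertex of a subdivision of $K_{3,3}$ in $K\cup P$.*

Label the branch vertices so that $I=12$ and $P$ ends at $3$ or inside a branch at $3$. In the $K_{3,3}$ case, let the parts be $\{1,3,6\}$ and $\{2,4,5\}$. There are three internally disjoint claws with feet $p,4,5$. One lies in the union of $P$ and the branches at $3$. One is centred at $1$. The last is centred at $2$ in the $K_5$ case and at $6$ in the $K_{3,3}$ case. This proves $(*)$. The new subdivision contains $P$, since $p$ has degree three in $K\cup P$.

Next, some Kuratowski subgraph contains $w$. Take any Kuratowski subgraph $K$, and if $w\notin K$, take a 3-fan from $w$ to $K$. If two of its ends lie on one branch, reroute that branch through $w$. Otherwise, if some end is an inner vertex of a branch, apply $(*)$ to the union of two paths of the fan. In the remaining case the ends form one part of a $K_{3,3}$, and the fan can replace one of the three claws with these feet.

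So let $w\in K$. If $w$ is a branch vertex, we are done, as its degree is three. Otherwise $w$ is an inner vertex of a branch $I$. Take a 3-fan from $w$ to $K$ minus the interior of $I$, two of whose ends are the ends of $I$. Replace $I$ by these two paths and apply $(*)$ to the third. ∎

A *bridge* of a cycle $C$ in a graph $J$ is a chord of $C$, or a component of $J-V(C)$ together with its edges to $C$. Its *attachments* are its vertices on $C$. The next lemma isolates the usual argument for Tutte's theorem on induced nonseparating cycles ([13]; see [5, Section 3.2]).

**Lemma 5.** *Let $S$ be a set of at least two vertices of a cycle $C\subseteq J$, cutting $C$ into $|S|$ closed arcs. If $C\notin\sum_{s\in S}Z(J-s)$, then each bridge of $C$ has all its attachments on one arc.*

*Proof.* Any two attachments of a bridge lie on a common arc. Otherwise a path between them through the bridge would split $C$ into two cycles, each missing a vertex of $S$.

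So we are done if some attachment is an inner vertex of an arc. If none is, the attachments are pairwise consecutive members of $S$. They then lie on one arc, unless $|S|=3$ and all of $S$ are attachments. But in that case a claw in the bridge splits $C$ into three cycles, each missing a vertex of $S$. ∎

## 4. Filling 1-cycles

The two coordinate projections induce a homomorphism $\pi:H_1(D(F))\to Z(F)\oplus Z(F)$. The following lemma is known from [3, 6, 10]. Our proof combines Lemma 3 with the edge-addition argument of Farber and Hanbury [6].

**Lemma 6.** *(a) For $F=K_5$ or $K_{3,3}$, the Kuratowski 2-cycle generates $L(F)$.*

*(b) If $F$ is solid, then $\pi$ is injective. That is, every 1-cycle of $D(F)$ whose two projections vanish is a boundary.*

*Proof.* Let $F$ be $K_5$ or $K_{3,3}$. The complex $D(F)$ is connected, and each vertex link is a cycle of length four or six. So $D(F)$ is a closed surface. The Kuratowski 2-cycle is $\pm1$ on every square, so it is a fundamental class. This proves (a).

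The Euler characteristic is $20-60+30=-10$ or $30-72+36=-6$, respectively. So $H_1(D(F))$ is free of rank $12$ or $8$, as is $Z(F)\oplus Z(F)$. The group $Z(F)$ is generated by cycles $C$ that miss some vertex $x$, and the 1-cycles $C\times x$ and $x\times C$ show that $\pi$ is onto. Hence $\pi$ is injective for these two graphs.

For the rest of (b), use induction on the number of edges. By the deformation retraction in Section 1, injectivity of $\pi$ depends only on the homeomorphism type of $F$. So assume that $F$ is 3-connected and is neither $K_5$ nor $K_{3,3}$. By Lemma 3, take $e=uv$ with $F-e$ solid.

Let $\gamma$ be a 1-cycle with vanishing projections. Its part outside $D(F-e)$ is $e\times a+a'\times e$, where $a,a'$ are 0-chains of $F-u-v$, each with coefficient sum zero. As $F-u-v$ is connected, it has 1-chains $c,c'$ with $\partial c=a$ and $\partial c'=a'$. Then
$$\gamma+\partial(e\times c)-\partial(c'\times e)$$
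lies in $D(F-e)$ and has vanishing projections. By induction it is a boundary. ∎

## 5. Proof of the theorem

**Proposition 7.** *Let $G$ be 3-connected, and let $e=uv$ be an edge such that $G-e$ is solid. Suppose that the theorem holds for all proper subgraphs of $G$. Then for every $z\in Z(G-u-v)$ there is an $m\in M(G)$ with*
$$m(e,\cdot)=z,\qquad m(\cdot,e)=0.$$

*Proof.* Call $z$ *realizable* if such an $m$ exists. The realizable circulations form a group. Suppose that some cycle $C$ of $G-u-v$ is not realizable. Choose it so that the component $\Gamma$ of $G-V(C)$ containing $e$ is as large as possible.

**Step 1. The cycle $C$ splits $G-e$ into two sides.**

Let $N\subseteq V(C)$ be the set of neighbours of $\Gamma$. By 3-connectivity, $|N|\ge3$. For $s\in N$, every cycle of $G-V(\Gamma)-s$ is realizable, by the choice of $C$. So Lemma 5 applies to $C$ and $N$ in $G-V(\Gamma)$. Any vertex outside $V(\Gamma)\cup N$ would then be separated from $\Gamma$ by the two ends of an arc, so there is no such vertex. Hence $\Gamma=G-V(C)$, every arc is an edge, and $C$ has no chord.

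No cycle $C'$ of $\Gamma$ contains $e$, since otherwise $\pm C'\otimes C$ would realize $C$. So $\Gamma-e$ has two components, with vertex sets $U\ni u$ and $W\ni v$. Each has at least two neighbours on $C$, because $G-e$ is 2-connected.

If $G-U$ and $G-W$ were both planar, then $C$ would bound a face in each, and gluing along $C$ would make $G-e$ planar. By symmetry, assume that
$$F=G-W$$
is nonplanar.

In fact $F$ is solid. Suppose it has a bad separation. If $C$ lies in one side, adding $W$ to that side gives a bad separation of $G-e$. Otherwise the separation has two common vertices, both on $C$. The connected set $U$ and its incident edges then lie in one side. The other side contains only part of $C$ and so has no cycle, a contradiction.

Let $S$ be the set of neighbours of $W$ on $C$. We record one more fact.

**(A)** *If a subpath $P$ of $C$ contains $S$, then some inner vertex of $P$ has a neighbour in $U$.*

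Otherwise the ends of $P$ give a bad separation of $G-e$, with $P$ and $W$ on one side, and the rest of $C$ and $U$ on the other.

**Step 2. Using the proper subgraphs.**

**(B)** *For each $s\in S$, every $z\in Z(F-u-s)$ is realizable.*

Take a path $Q$ from $s$ to $u$ through $W$. Its last edge is $e$. The 1-cycle $\partial(Q\times z)=(u-s)\times z$ lies in $D(F)$ and has vanishing projections. By Lemma 6 it equals $\partial c$ for some 2-chain $c$ of $D(F)$. Thus
$$m=Q\times z-c$$
is a 2-cycle of $F\cup Q$ with $m(e,\cdot)=\pm z$ and $m(\cdot,e)=0$. The subgraph $F\cup Q$ is proper, since $v$ has degree two in it. So $m\in M(G)$, which proves (B).

**Step 3. Finding a quad.**

List $S$ in cyclic order as $s_1,\dots,s_k$. Let $C_i$ be the arc from $s_i$ to $s_{i+1}$, with indices modulo $k$, and put $T_i=\{u,s_i,s_{i+1}\}$.

By (B), Lemma 5 applies to $C$ and $S$ in $F-u$. So we can assign each component of $G[U]-u$ to an arc containing all its neighbours on $C$. Let $X_i$ consist of the inner vertices of $C_i$ and the vertices of the components assigned to $C_i$. Every edge of $G$ leaving $X_i$ ends in $T_i$, and $F$ is the union of the graphs $F_i=G[X_i\cup T_i]$.

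Form $H_i$ from $F_i$ by adding a new vertex $w$ adjacent to the three vertices of $T_i$. If $H_i$ is planar, then $F_i$ can be drawn in a disc with $T_i$ on the boundary. If this held for every $i$, we could arrange the drawings as $k$ sectors around $u$ and obtain a plane drawing of $F$. So we may assume that $H_1$ is nonplanar. Write $x=s_1$, $y=s_2$ and $T=T_1$.

The graph $H_1$ satisfies the hypothesis of Lemma 4. Indeed, after deleting at most two vertices of $F_1$, every remaining vertex of $X_1$ can still reach $T$ in $G$, and hence in $F_1$. So $w$ is a branch vertex of a subdivision $K$ of $K_{3,3}$ in $H_1$. The graph $K-w\subseteq F_1$ consists of a theta graph, say between $a'$ and $b'$, and disjoint paths $Q_1,Q_2,Q_3$ from $u,x,y$ to inner vertices of its three paths.

The other theta graph is the union of two claws with feet $T$.

* The first has all its other vertices in the connected set $W$. It contains $e$. Call its centre $a$.
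* The second consists of the path $P=C_2\cup\dots\cup C_k$ and a path from $u$ through $U$ to an inner vertex $b$ of $P$, which exists by (A). This latter path avoids $X_1$, since it ends outside $X_1$ and does not meet $T$ after leaving $u$.

Together with $K-w$, these claws form a quad. Of the six paths in (1), only $A_1$ contains $e$. Therefore
$$q(e,\cdot)=\pm(B_2-B_3),\qquad q(\cdot,e)=0,$$
and the cycle $B_2\cup B_3$ is realizable. This cycle is $P\cup P'$, where $P'$ is an $x$–$y$ path whose interior contains $b'$ and lies in $X_1$.

**Step 4. The contradiction.**

Orient $C_1$ and $P'$ from $x$ to $y$. As $P\cup P'$ is realizable and $C=P\cup C_1$ is not, the circulation $C_1-P'\in Z(F_1-u)$ is not realizable. If $k\ge3$, it avoids $s_3$, contrary to (B). So $k=2$, and by (A) the arc $C_1$ has inner vertices.

Let $Y$ and $Y'$ be the components of $G[X_1]$ containing the interiors of $C_1$ and $P'$. If $Y=Y'$, a path in $Y$ between these interiors splits $C_1-P'$ into a circulation avoiding $x$ and a circulation avoiding $y$. This again contradicts (B).

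So $Y$ and $Y'$ are distinct components of $G-T$. By 3-connectivity, both contain neighbours of $u$. Extend $C_1$ through $Y$, and $P'$ through $Y'$, to claws with feet $T$. Use these two claws in place of $K-w$, taking $b'$ to be the centre of the first. The resulting quad has $B_2\cup B_3=C$. Hence $C$ is realizable, a contradiction. ∎

**Proof of the theorem.** Let $G$ be a counterexample with the fewest edges and no isolated vertices. It has two disjoint edges, since $L(G)\ne0$. Lemma 1 shows first that $G$ is 2-connected, and then that it has no bad separation. By Lemma 2 it is nonplanar, and hence solid. By invariance under subdivision it is 3-connected. By Lemma 6(a) it is neither $K_5$ nor $K_{3,3}$. So Lemma 3 gives an edge $e=uv$ with $G-e$ solid.

Let $d\in L(G)$. Both $d(e,\cdot)$ and $d(\cdot,e)$ lie in $Z(G-u-v)$. Let $m_1,m_2\in M(G)$ realize them, as in Proposition 7. Then
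$$d-m_1-m_2^\top\in L(G-e)=M(G-e).$$
So $d\in M(G)$, and $G$ is not a counterexample. ∎

## 6. Symmetric and skew-symmetric 2-cycles

The same induction gives the two companion theorems.

**Corollary.** *(a)* [9] *The 2-cycles with $d^\top=-d$ are generated by the elements $g-g^\top$, where $g$ is a cycle pair or a quad 2-cycle.*

*(b)* [8] *The 2-cycles with $d^\top=d$ are generated by the Kuratowski 2-cycles and the elements $g+g^\top$, where $g$ is a cycle pair.*

*Proof.* Let $d^\top=\varepsilon d$ with $\varepsilon=\pm1$. We claim that $d=m+\varepsilon m^\top+\kappa$, where $m\in L(G)$ and $\kappa$ is an integer combination of Kuratowski 2-cycles, with $\kappa=0$ if $\varepsilon=-1$. Follow the induction above.

* In Lemma 1, $d_1$ and $d_2$ inherit the symmetry of $d$, and $d_{21}=\varepsilon d_{12}^\top$.
* In Lemma 2, the final coefficients $c$ are unique, so they inherit the symmetry. Indeed, if $d=0$, then (2) gives $c(\alpha,\beta)=p(\alpha)+p'(\beta)$, and vanishing on equal and adjacent faces forces $c=0$. As the diagonal of $c$ is zero, the claim follows in this case.
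* For $K_5$ and $K_{3,3}$, use Lemma 6(a) and the symmetry of Kuratowski 2-cycles.
* In the remaining case, let $m$ realize $d(e,\cdot)$ and apply induction to $d-m-\varepsilon m^\top\in L(G-e)$.

This proves the claim. Now expand $m$ by the theorem. If $\varepsilon=-1$, the Kuratowski terms cancel, which gives (a).

For (b) it remains to express $q+q^\top$ by Kuratowski 2-cycles, as in [9, Lemma 2.1]. On triples of 1-chains, define the alternating bilinear map
$$\langle A,B\rangle=\sum_{ijk}\operatorname{sgn}(ijk)\,(A_i\otimes B_j+B_j\otimes A_i).$$
For $s,t\in\{a,b,a',b'\}$, let $st$ be the triple of $s$–$t$ paths in the trees $P_i\cup Q_i\cup R_i$ of the quad. Any three of these vertices $r,s,t$ form one part of a subdivision of $K_{3,3}$. Expanding $\langle rs,rt\rangle$ in its branches gives its Kuratowski 2-cycle. Finally,
$$q+q^\top=\langle aa',bb'\rangle=\langle aa',ab'\rangle-\langle aa',ab\rangle. \qquad ∎$$

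## References

1. T. Asano, An approach to the subgraph homeomorphism problem, *Theoret. Comput. Sci.* 38 (1985).
2. K. Barnett, *The configuration space of two particles moving on a graph*, PhD thesis, Durham University, 2010.
3. K. Barnett and M. Farber, Topology of configuration space of two particles on a graph, I, *Algebr. Geom. Topol.* 9 (2009); arXiv:0903.2180.
4. D. Barnette and B. Grünbaum, On Steinitz's theorem concerning convex 3-polytopes and on some properties of planar graphs, in *The Many Facets of Graph Theory*, Lecture Notes in Math. 110, Springer, 1969.
5. R. Diestel, *Graph Theory*, 5th ed., Springer, 2017.
6. M. Farber and E. Hanbury, Topology of configuration space of two particles on a graph, II, *Algebr. Geom. Topol.* 10 (2010); arXiv:1005.2300.
7. S.-T. Hu, Isotopy invariants of topological spaces, *Proc. Roy. Soc. London Ser. A* 255 (1960).
8. H. van der Holst, A polynomial-time algorithm to find a linkless embedding of a graph, *J. Combin. Theory Ser. B* 99 (2009).
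9. H. van der Holst, S. Norine and R. Thomas, On 2-cycles of graphs, arXiv:1711.04232.
10. K. H. Ko and H. W. Park, Characteristics of graph braid groups, *Discrete Comput. Geom.* 48 (2012); arXiv:1101.2648.
11. H. Perfect, Applications of Menger's graph theorem, *J. Math. Anal. Appl.* 22 (1968).
12. N. Robertson and P. D. Seymour, Graph minors. IX. Disjoint crossed paths, *J. Combin. Theory Ser. B* 49 (1990).
13. W. T. Tutte, How to draw a graph, *Proc. London Math. Soc.* (3) 13 (1963).
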